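\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools, enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\nc}{NC}
\DeclareMathOperator{\ii}{I}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Independence complexes beyond the domination bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH$ be a $k$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$, and let $\eta$ be the connectivity of its independence complex.
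The known bounds in terms of domination numbers show that $\eta$ is at least about $(k-1)n/(2\Delta)$.
We identify the source of the factor two.
For graphs, we prove that $\eta \geq (1-o(1))n/\Delta$ unless the graph contains an almost complete bipartite subgraph with $\Omega(\Delta)$ vertices in each class.
In particular, this bound holds for all graphs that exclude a fixed bipartite subgraph.
For $k \geq 3$, we prove that $\eta \geq (1-o(1))(k-1)n/\Delta$, with no exceptions.
Both bounds are asymptotically best possible.
They yield corresponding bounds on Leray numbers of noncover complexes and on the depth of edge ideals.
\end{abstract}

\section{Introduction}
Let $\HH$ be a hypergraph on a finite set $V$.
The subsets of $V$ that contain no edge form the {\em independence complex} $\ii(\HH)$.
The subsets of $V$ that miss some edge form the {\em noncover complex} $\nc(\HH)$, which is the Alexander dual of $\ii(\HH)$.
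The {\em degree} of a vertex is the number of edges containing it.
In a graph, $N(v)$ denotes the neighborhood of $v$, and $N[v] = N(v) \cup \{v\}$.

Lower bounds on the connectivity of $\ii(\HH)$ are the input to the topological Hall theorem \cite{AH00, Mes01} and to its extension to matroids \cite{AB06}.
The most frequently used bound says that a graph with $n$ vertices and maximum degree $\Delta$ has connectivity at least $n/(2\Delta)$.
This paper shows that the factor two can be removed for all uniform hypergraphs of large degree, apart from graphs that contain one specific configuration.

\subsection{Connectivity, depth and Leray numbers}
Homology is reduced, with coefficients in an arbitrary fixed field.
For a simplicial complex $K$ on $V$, the {\em connectivity} $\eta(K)$ is the least $j \geq 0$ with $\tilde{H}_{j-1}(K) \neq 0$, and it is $\infty$ if there is no such $j$.
Thus $\eta(\{\emptyset\}) = 0$, and cones have $\eta = \infty$.

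We write $K[W]$ for the subcomplex induced on $W$, and $\lk(\sigma) = \{\tau \subset V \setminus \sigma : \sigma \cup \tau \in K\}$ for the link of a face $\sigma$.
The {\em depth} of $K$ is
\[\depth K := \min_{\sigma \in K} \bigl(|\sigma| + \eta(\lk(\sigma))\bigr).\]
Taking $\sigma = \emptyset$ gives $\depth K \leq \eta(K)$.
By Hochster's formula \cite{Hoc77}, $\depth K$ is the depth of the Stanley--Reisner ring of $K$.
Hence the quotient of the polynomial ring by the edge ideal of $\HH$ has projective dimension $|V| - \depth \ii(\HH)$.

The {\em Leray number} $L(K)$ is the least $d \geq 0$ such that no induced subcomplex of $K$ has homology in dimension $d$ or higher.

\subsection{The domination bound}
Let $\tilde{\gamma}(\HH)$ be the least size of a set $W$ such that every vertex $v$ lies in an edge $e$ with $e \setminus \{v\} \subset W$.
For graphs this is the total domination number.
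The next theorem is due to Meshulam \cite{Mes01, Mes03} for graphs (see also \cite{ACK02}), and to Kim and Kim \cite{KK21} for hypergraphs.

\begin{theorem}\label{domination}
Every hypergraph $\HH$ satisfies $\eta(\ii(\HH)) \geq \tilde{\gamma}(\HH)/2$.
\end{theorem}

Suppose that $\HH$ is $k$-uniform, with $n$ vertices and maximum degree at most $\Delta$.
Double counting gives $\tilde{\gamma}(\HH) \geq (k-1)n/(\Delta+k-1)$, and $\tilde{\gamma} \geq n/\Delta$ for graphs.
So Theorem~\ref{domination} yields
\begin{equation}\label{half}
\eta(\ii(G)) \geq \frac{n}{2\Delta} \quad\text{for graphs,} \qquad
\eta(\ii(\HH)) \geq \frac{(k-1)n}{2(\Delta+k-1)} \quad\text{in general.}
\end{equation}
The first inequality implies Haxell's theorem on independent transversals \cite{Hax01}.
Bounds of this kind for the projective dimension appear in \cite{DE09, DS13}, and another degree bound for hypergraphs appears in \cite{Tay24}.

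Disjoint copies of $K_{\Delta,\Delta}$ attain the bound $n/(2\Delta)$, and it is natural to ask what happens away from this example.
Aharoni, Holzman, Howard and Spr\"ussel \cite{AHHS15} replaced $2\Delta$ by $2\Delta-1$ for graphs with no $K_{\Delta,\Delta}$, where $\Delta \geq 3$.
Haxell and Wdowinski \cite{HW24} proved a stability theorem: if $\eta(\ii(G))$ is close to $n/(2\Delta)$, then $G$ is close to a disjoint union of complete bipartite graphs.
Better constants are known for graphs without large induced stars \cite{Eng08, LN26}.
The spectral bound of Aharoni, Berger and Meshulam \cite{ABM05} improves on \eqref{half} when the Laplacian eigenvalues of $G$ are small, but it gains nothing for regular bipartite graphs.
To our knowledge, the correct constant has not been determined even for graphs of large girth.

\subsection{Main results}
Let $0 < \gamma < 1$.
A {\em $\gamma$-dense pair of order $t$} in a graph consists of two disjoint sets of $t$ vertices with at least $(1-\gamma)t^2$ edges between them.
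By averaging, it contains $\gamma$-dense pairs of all smaller orders.
A $\gamma$-dense pair of order $1$ is an edge.
Throughout the paper, $\Delta$ is a positive integer.

\begin{theorem}\label{main}
For all $\eps, \gamma \in (0,1)$ there is $\delta > 0$ with the following property.
If a graph $G$ has $n$ vertices, maximum degree at most $\Delta$, and no $\gamma$-dense pair of order $\lceil \delta\Delta \rceil$, then
\[\eta(\ii(G)) \geq (1-\eps)\frac{n}{\Delta}.\]
\end{theorem}

The constant is optimal, and some subgraph of order linear in $\Delta$ has to be excluded; see Example~\ref{graph example}.
The theorem extends to the depth, and it extends the stability phenomenon of \cite{HW24} to the whole range between $n/(2\Delta)$ and $n/\Delta$.

\begin{theorem}\label{stability}
Let $\eps, \gamma, \delta$ be as in Theorem~\ref{main}, and let $\Delta \geq 1/\eps$.
Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$.
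\begin{enumerate}[(a)]
\item If $G[R]$ has no $\gamma$-dense pair of order $\lceil \delta\Delta \rceil$, then $\depth \ii(G) \geq (1-\eps)|R|/\Delta$.
\item If $\depth \ii(G) < (1-2\eps)n/\Delta$, then more than $\eps n$ vertices of $G$ can be covered by vertex-disjoint $\gamma$-dense pairs of order $\lceil \delta\Delta \rceil$.
\end{enumerate}
\end{theorem}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, a $\frac12$-dense pair of sufficiently large order contains any given bipartite graph.
This gives the following.

\begin{corollary}\label{F-free}
Fix a bipartite graph $F$.
As $\Delta \to \infty$, every graph $G$ with $n$ vertices, maximum degree at most $\Delta$ and no subgraph isomorphic to $F$ satisfies
\[\eta(\ii(G)) \geq \depth \ii(G) \geq (1-o(1))\frac{n}{\Delta}.\]
\end{corollary}

If $F$ is not bipartite, then copies of $K_{\Delta,\Delta}$ show that \eqref{half} cannot be improved for $F$-free graphs.

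For larger edges, nothing needs to be excluded.

\begin{theorem}\label{hyper}
Let $k \geq 3$ and $\eps \in (0,1)$, and let $\Delta$ be sufficiently large in terms of $k$ and $\eps$.
Every $k$-uniform hypergraph $\HH$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[\eta(\ii(\HH)) \geq \depth \ii(\HH) \geq (1-\eps)\frac{(k-1)n}{\Delta}.\]
\end{theorem}

Example~\ref{hyper example} shows that this is also asymptotically tight.
Alexander duality turns these results into bounds for noncover complexes, where the gain over the trivial bound $n-1$ is about twice the connectivity in \eqref{half}.

\begin{corollary}\label{leray}
Let $\HH \neq \emptyset$ be either a graph as in Theorem~\ref{main} with $\Delta \geq 1/\eps$ (so $k=2$), or a hypergraph as in Theorem~\ref{hyper}.
Then
\[L(\nc(\HH)) \leq n - (1-\eps)\frac{(k-1)n}{\Delta} - 1.\]
\end{corollary}

We describe the idea behind Theorem~\ref{main}.
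A step in the usual proof of \eqref{half} picks a vertex $v$ and gains one unit of connectivity by removing $N(v)$ together with $N(u)$, for some neighbor $u$ of $v$.
The two neighborhoods account for the factor two.
We put weights on the vertices, chosen to maximize a concave function, and we show that the weight of $N(v)$ can first be moved elsewhere at almost no cost.
Then only $N(u)$ has to be paid for.

Section~\ref{sec:vertices} contains the topological part of the argument.
Theorems~\ref{main} and~\ref{stability} are proved in Section~\ref{sec:graphs}, and Theorem~\ref{hyper} in Section~\ref{sec:hyper}.
Section~\ref{sec:remarks} gives applications to matroids and to rainbow covers.

\medskip
\section{Deletions and links}\label{sec:vertices}
Let $K$ be a complex on $V$ and let $\{z\} \in K$.
Then $K$ is the union of $K[V \setminus \{z\}]$ and a cone, and these two intersect in $\lk(\{z\})$.
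The Mayer--Vietoris sequence gives the standard inequality
\begin{equation}\label{branch}
\eta(K) \geq \min\bigl\{\eta(K[V \setminus \{z\}]),\ \eta(\lk(\{z\})) + 1\bigr\}.
\end{equation}
For a graph $G$ we abbreviate $\eta(\ii(G))$ to $\eta(G)$, so that \eqref{branch} reads
\[\eta(G) \geq \min\{\eta(G - z),\ \eta(G - N[z]) + 1\}.\]
Apart from the contractibility of cones, our lower bounds on $\eta$ use no other topological fact.
Inequality \eqref{branch} also holds when $\eta$ is defined by homotopy groups (see \cite[Section 10]{Bjo95}), so our lower bounds hold for that version as well.

\begin{lemma}\label{list}
Let $v$ be a vertex of a graph $G$, and let $z_1, \ldots, z_s$ be distinct vertices other than $v$, among which are all neighbors of $v$.
Put $G_j = G - (\{z_1, \ldots, z_{j-1}\} \cup N[z_j])$.
Then $\eta(G) \geq 1 + \min_j \eta(G_j)$, where an empty minimum is $\infty$.
\end{lemma}
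\begin{proof}
Apply \eqref{branch} to $z_1, \ldots, z_s$ in turn.
Once all of them are deleted, $v$ is isolated and the independence complex is a cone.
\end{proof}

\begin{lemma}\label{restrict}
Let $K$ be a complex on $V$ and let $d$ be a real number.
Suppose that each $\sigma \in K$ is assigned a set $U(\sigma) \subset V \setminus \sigma$, with $U(\tau) \subset U(\sigma)$ whenever $\sigma \subset \tau$.
If $|\sigma| + \eta(\lk(\sigma)[U(\sigma)]) \geq d$ for every $\sigma \in K$, then $\depth K \geq d$.
\end{lemma}
\begin{proof}
We show that $|\sigma| + \eta(\lk(\sigma)[W]) \geq d$ whenever $\sigma \in K$ and $U(\sigma) \subset W \subset V \setminus \sigma$, by induction on $|W|$.
For $W = U(\sigma)$ this is the hypothesis.
Otherwise choose $z \in W \setminus U(\sigma)$, and put $W' = W \setminus \{z\}$ and $\tau = \sigma \cup \{z\}$.

If $\tau \notin K$, then $\lk(\sigma)[W] = \lk(\sigma)[W']$, and we are done by induction.
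If $\tau \in K$, then the deletion and the link of $z$ in $\lk(\sigma)[W]$ are $\lk(\sigma)[W']$ and $\lk(\tau)[W']$.
Since $U(\tau) \subset U(\sigma) \subset W'$, the induction hypothesis applies to both, and \eqref{branch} finishes the proof.
\end{proof}

The next relation is well known.
Together with Theorems~\ref{stability} and~\ref{hyper}, it proves Corollary~\ref{leray}.

\begin{proposition}\label{duality}
If $\HH \neq \emptyset$ is a hypergraph on $V$, then
\[L(\nc(\HH)) \leq |V| - \depth \ii(\HH) - 1.\]
\end{proposition}
\begin{proof}
Put $d = \depth \ii(\HH)$.
A maximal independent set has link $\{\emptyset\}$ and at most $|V|-1$ vertices, so $|V| - d - 1 \geq 0$.
Let $W \subset V$ and $\sigma = V \setminus W$.
If $\sigma$ contains an edge, then $\nc(\HH)[W]$ consists of all subsets of $W$, and it has no homology in nonnegative dimensions.
Otherwise $\nc(\HH)[W]$ is the Alexander dual, with respect to $W$, of the link of $\sigma$ in $\ii(\HH)$.
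Hence $\tilde{H}_i(\nc(\HH)[W]) \cong \tilde{H}_{|W|-i-3}(\lk(\sigma))$.
Since $\eta(\lk(\sigma)) \geq d - |\sigma|$, this group vanishes for $i \geq |V| - d - 1$.
\end{proof}

\medskip
\section{Proof of Theorem~\ref{main}}\label{sec:graphs}
In this section $G$ is a graph on $V$ with maximum degree at most $\Delta$, and $A$ is its adjacency matrix.
For $x \in \mathbb{R}^V$ and $S \subset V$ we write $x(S) = \sum_{w \in S} x_w$, and $x\one_S$ for the vector that equals $x$ on $S$ and $0$ elsewhere.
The norm $\|\cdot\|$ is Euclidean, so $\|Ax\| \leq \Delta\|x\|$.
Logarithms are natural unless a base is shown.

\subsection{Moving weight off a neighborhood}
We first split a set of at most $\Delta$ vertices into boundedly many parts, so that moving weight within the parts hardly changes $Ax$.
This is a spectral form of the weak regularity lemma of Frieze and Kannan \cite{FK99}.

\begin{lemma}\label{atoms}
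Let $0 < \alpha < 1$, and let $P \subset V$ with $|P| \leq \Delta$.
There is a partition of $P$ into at most $(2\alpha^{-2}+1)^{\alpha^{-2}}$ parts with the following property.
If $f \in \mathbb{R}^V$ is supported on $P$ and sums to zero on every part, then $\|Af\| \leq 2\alpha\Delta\|f\|$.
\end{lemma}
\begin{proof}
Let $B$ consist of the columns of $A$ indexed by $P$, and let $B = \sum_j s_j a_j \xi_j^{T}$ be its singular value decomposition.
Each column of $B$ has norm at most $\sqrt{\Delta}$, so $\sum_j s_j^2 \leq \Delta^2$.
Hence the set $J = \{j : s_j \geq \alpha\Delta\}$ has at most $\alpha^{-2}$ elements.
For $j \in J$, the identity $s_j\xi_j = B^{T}a_j$ shows that the entries of $\xi_j$ are at most $1/(\alpha\sqrt{\Delta})$ in absolute value.
We can therefore partition $P$ into the stated number of parts so that each $\xi_j$ with $j \in J$ varies by at most $\alpha/\sqrt{\Delta}$ on each part.

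For $f$ as in the statement and $j \in J$, we get $|\langle \xi_j, f\rangle| \leq (\alpha/\sqrt{\Delta})\sum_w |f_w| \leq \alpha\|f\|$.
Thus
\[\|Af\|^2 = \sum_j s_j^2 \langle \xi_j, f\rangle^2 \leq \Delta^2\alpha^2\|f\|^2 + \alpha^2\Delta^2\|f\|^2,\]
where the two terms bound the sums over $j \in J$ and over $j \notin J$.
\end{proof}

The following lemma is the only place where dense pairs matter.
It is important that the factor $5/\gamma$ in (i) does not depend on $\tau$ or $M$.
The first step of the proof borrows the idea of extracting dense spots from Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi \cite{HKPSSS17}.

\begin{lemma}\label{transfer}
For all $\gamma, \tau \in (0,1)$ and $M \geq 2$ there is $\delta > 0$ with the following property.
Suppose that $V \neq \emptyset$, that $G$ has no $\gamma$-dense pair of order $\lceil\delta\Delta\rceil$, and that $x \in [1/M, M]^V$.
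Then there are $v \in V$ and $x' \in \mathbb{R}^V$ such that
\begin{enumerate}[(i)]
\item $x'_w = 0$ for $w \in N(v)$, and $x_w \leq x'_w \leq (5/\gamma)x_w$ for $w \notin N(v)$;
\item $\sum_{w \notin N(v)} (x'_w - x_w) \leq x(N(v)) + \Delta$;
\item $\|A(x'-x)\|^2 \leq \tau\Delta^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\beta \in (0,1)$ with $2M\sqrt{\beta} \leq \sqrt{\tau}/3$, and put $r = 2/\beta^2$.
Then choose $\alpha, \rho \in (0,1)$ with
\begin{equation}\label{constants}
\frac{8r\alpha M}{\gamma} \leq \frac{\sqrt{\tau}}{3}, \qquad
\frac{5rM}{\gamma}\sqrt{2r^2\rho} \leq \frac{\sqrt{\tau}}{3}, \qquad
2r^3\rho M \leq 1.
\end{equation}
Finally, put
\[m = (2\alpha^{-2}+1)^{\alpha^{-2}}\,(2\log_2 M + 1)\,2^{r/\rho}, \qquad \lambda = \frac{r\rho}{m}, \qquad \delta = \min\Bigl\{\frac{\lambda}{4}, \frac{1}{4r^2m}\Bigr\}.\]
Let $n = |V|$ and $t = \lceil\delta\Delta\rceil$.
If $t = 1$, then $G$ has no edge and we take $x' = x$.
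So we assume $t \geq 2$, which implies $t \leq 2\delta\Delta$.

\medskip
\noindent{\bf Step 1: spots.}
An {\em arc} is an ordered pair $(v,w)$ of adjacent vertices, with tail $v$ and head $w$.
A {\em spot} is a nonempty set of arcs with at most $\Delta$ distinct tails and at most $\Delta$ distinct heads, in which each tail is the tail of at least $\Delta/r$ arcs and each head is the head of at least $\Delta/r$ arcs.
Fix a maximal family $E_1, \ldots, E_s$ of pairwise disjoint spots.
Let $Q_i$ be the set of tails and $P_i$ the set of heads of $E_i$.
Each vertex lies in at most $r$ of the sets $P_i$ and in at most $r$ of the sets $Q_i$.
Since $|Q_i| \geq \Delta/r$, we have $s \leq r^2n/\Delta$.

Let $N_0(v)$ be the set of all $w \in N(v)$ such that $(v,w)$ lies in no $E_i$.
We claim that, for each $z \in V$, fewer than $\beta\Delta$ vertices $v$ satisfy $|N_0(v) \cap N(z)| \geq \beta\Delta$.
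Otherwise, take $\lceil\beta\Delta\rceil \leq \Delta$ such vertices.
The unused arcs from them to $N(z)$ form a bipartite graph with at most $2\Delta$ vertices and at least $\beta^2\Delta^2$ edges, where a vertex occurring both as a tail and as a head is counted twice.
This graph has a nonempty subgraph of minimum degree at least $\beta^2\Delta/2 = \Delta/r$.
That subgraph is a new spot, contrary to maximality.

The claim and the inequality $\sum_v |N_0(v) \cap N(z)| \leq \Delta^2$ give
\[\sum_v |N_0(v) \cap N(z)|^2 \leq \beta\Delta \cdot \Delta^2 + \beta\Delta \cdot \Delta^2 = 2\beta\Delta^3.\]
Summing over $z$, we see that more than $n/2$ vertices $v$ satisfy
\begin{equation}\label{sparse part}
\|A\one_{N_0(v)}\|^2 \leq 4\beta\Delta^3.
\end{equation}

\medskip
\noindent{\bf Step 2: atoms.}
Call two distinct indices $i, j$ {\em close} if $|P_i \cap P_j| \geq \rho\Delta$.
Since $\sum_j |P_i \cap P_j| \leq r\Delta$, at most $r/\rho$ indices are close to $i$.
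Partition $P_i$ by Lemma~\ref{atoms}, and refine the partition so that
\begin{itemize}
\item the values of $x$ on each part differ by a factor of at most $2$, and
\item for each $j$ close to $i$, each part is contained in $P_j$ or disjoint from $P_j$.
\end{itemize}
We obtain at most $m$ parts, which we call the {\em atoms} of $P_i$.
The conclusion of Lemma~\ref{atoms} remains valid for this finer partition.
An atom is {\em large} if it has at least $\lambda\Delta$ vertices, and {\em small} otherwise.

Call a vertex $v$ {\em bad} for a large atom $P$ if $|P \setminus N(v)| < \gamma|P|/2$.
Suppose that some set $Q$ consists of $t$ vertices that are bad for $P$.
Since $t \leq 2\delta\Delta \leq |P|/2$, the set $P' = P \setminus Q$ has at least $|P|/2 \geq t$ elements.
Each vertex of $Q$ has fewer than $\gamma|P'|$ non-neighbors in $P'$.
By averaging, $Q$ and some $t$-subset of $P'$ form a $\gamma$-dense pair, a contradiction.

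Hence at most $smt \leq 2r^2m\delta n \leq n/2$ vertices are bad for some large atom.
We fix a vertex $v$ that satisfies \eqref{sparse part} and is bad for no large atom.

\medskip
\noindent{\bf Step 3: the new weights.}
Let $I = \{i : v \in Q_i\}$ and $U = \bigcup_{i \in I} P_i$.
Then $|I| \leq r$ and $N(v) \setminus U \subset N_0(v)$.
Let $X \subset U$ be the union of the small atoms of all $P_i$ with $i \in I$, together with the sets $P_i \cap P_j$ for all distinct $i, j \in I$ that are not close.
Then
\[|X| \leq rm\lambda\Delta + r^2\rho\Delta = 2r^2\rho\Delta.\]

For $i \in I$, we {\em select} an atom of $P_i$ if it is large and is not contained in any $P_j$ such that $j \in I$, $j < i$ and $j$ is close to $i$.
Every $w \in U \setminus X$ lies in a selected atom of $P_i$ for exactly one $i \in I$.
Indeed, let $i \in I$ be the least index with $w \in P_i$.
The atom of $P_i$ containing $w$ is selected.
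If $w \in P_{i'}$ for another $i' \in I$, then $i$ and $i'$ are close because $w \notin X$.
So the atom of $P_{i'}$ containing $w$ lies in $P_i$, and it is not selected.

For a selected atom $P$, put
\[f_P = \frac{x(P \cap N(v))}{x(P \setminus N(v))}\, x\one_{P \setminus N(v)} - x\one_{P \cap N(v)}.\]
This vector sums to zero on $P$.
The fraction is at most $4/\gamma$, because $v$ is not bad for $P$ and $x$ varies by a factor of at most $2$ on $P$.
Let $f_i$ be the sum of $f_P$ over the selected atoms of $P_i$, and let $f = \sum_{i \in I} f_i$.
Define
\[x'_w = \begin{cases}
x_w + f_w & \text{if } w \in U \setminus X,\\
0 & \text{if } w \notin U \setminus X \text{ and } w \in N(v),\\
x_w & \text{otherwise.}
\end{cases}\]

\medskip
\noindent{\bf Step 4: the estimates.}
Property (i) holds because each vertex of $U \setminus X$ is affected by exactly one $f_P$, and $1 + 4/\gamma \leq 5/\gamma$.
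The left side of (ii) is at most the sum of $x(P \cap N(v))$ over all selected atoms.
This sum is at most $x(N(v)) + rM|X|$, so (ii) follows from \eqref{constants}.

For (iii), note that the entries of each $f_i$ are at most $4M/\gamma$ in absolute value.
We can write
\[x' - x = f + h - x\one_{N(v) \setminus U},\]
where $h$ is supported on $X$ and has entries at most $5rM/\gamma$ in absolute value.
By Lemma~\ref{atoms}, the bound on $|X|$, and \eqref{sparse part}, respectively,
\begin{align*}
\|Af\| &\leq r \cdot 2\alpha\Delta \cdot (4M/\gamma)\sqrt{\Delta},\\
\|Ah\| &\leq \Delta \cdot (5rM/\gamma)\sqrt{2r^2\rho\Delta},\\
\|A(x\one_{N(v) \setminus U})\| &\leq M\|A\one_{N_0(v)}\| \leq 2M\sqrt{\beta}\,\Delta^{3/2}.
\end{align*}
Each right side is at most $\sqrt{\tau}\,\Delta^{3/2}/3$, which proves (iii).
\end{proof}

\subsection{A weighted domination parameter}
Fix $\eps, \gamma \in (0,1)$.
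Choose $\kappa > 0$ with $\kappa(7 + 3\log(5/\gamma)) \leq \eps$, and put
\[C = e^{1/\kappa - 1}, \qquad L = C/\kappa, \qquad M = e^{2C/\kappa}, \qquad \tau = \kappa/L.\]
Let $\delta$ be given by Lemma~\ref{transfer} for $\gamma$, $\tau$ and $M$.
By decreasing it, we may assume $\delta \leq 1/C$.
If $\Delta \leq 1/\delta$, then the graphs in Theorem~\ref{main} have no edge, and the theorem is trivial.
So we fix $\Delta > 1/\delta$, and in particular $\Delta \geq C$.

For $u \geq 0$ define
\[g(u) = u - \kappa u\log u, \qquad \psi(u) = L\max\{u-1, 0\}^2,\]
with $g(0) = 0$.
The function $g$ is concave and $g'(u) = \kappa\log(C/u)$.
Its maximum and its tangent at $u = 1$ give
\begin{equation}\label{g bounds}
g(u) \leq g(C) = \kappa C = \psi(1+\kappa), \qquad g(u) \leq (1-\kappa)u + \kappa.
\end{equation}
Given $x \in [0,\infty)^V$, the {\em load} of a vertex $z$ is $y_z = x(N(z))/\Delta$.
We call $x$ {\em feasible} if all loads are at most $1 + 2\kappa$, and we put
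\[\Psi_G(x) = \frac{1}{\Delta}\sum_{w \in V} \bigl(g(x_w) - \psi(y_w)\bigr), \qquad \Phi(G) = \max\{\Psi_G(x) : x \text{ is feasible}\}.\]
The maximum exists because $g(u) \to -\infty$ as $u \to \infty$.
One may view $\Phi$ as a smoothed version of the linear program dual to fractional total domination.
The all-ones vector shows that
\begin{equation}\label{start}
\Phi(G) \geq |V|/\Delta.
\end{equation}

Removing vertices does not increase the remaining loads.
So for every nonnegative $x$ and every $S \subset V$, the restriction of $x$ to $G - S$ satisfies
\begin{equation}\label{remove}
\Psi_{G-S}(x) \geq \Psi_G(x) - \frac{1}{\Delta}\sum_{w \in S} \bigl(g(x_w) - \psi(y_w)\bigr) \geq \Psi_G(x) - \frac{1}{\Delta}\sum_{w \in S} g(x_w).
\end{equation}
Moreover, if $y_z \leq 1 + 2\kappa$ and $S \subset N[z]$, then \eqref{g bounds} gives
\begin{equation}\label{cost}
\frac{1}{\Delta}\sum_{w \in S} g(x_w) \leq (1-\kappa)(1+2\kappa) + \kappa + \frac{\kappa C}{\Delta} \leq 1 + 3\kappa.
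\end{equation}

In view of \eqref{start}, Theorem~\ref{main} follows from the next statement.

\begin{proposition}\label{potential}
If $G$ has maximum degree at most $\Delta$ and no $\gamma$-dense pair of order $\lceil\delta\Delta\rceil$, then $\eta(G) \geq \Phi(G)/(1+\eps)$.
\end{proposition}
\begin{proof}
The hypothesis passes to induced subgraphs, and we use induction on $|V|$.
If $V = \emptyset$, both sides are $0$.
Let $V \neq \emptyset$, and let $x$ be a feasible vector with $\Psi_G(x) = \Phi(G)$.

\medskip
\noindent{\bf Case 1: some vertex $z$ has $y_z \geq 1 + \kappa$.}
By \eqref{g bounds} we have $\psi(y_z) \geq g(x_z)$, so \eqref{remove} gives $\Phi(G - z) \geq \Phi(G)$.
By \eqref{remove} and \eqref{cost}, $\Phi(G - N[z]) \geq \Phi(G) - (1+\eps)$.
The result follows from \eqref{branch} and the induction hypothesis.

\medskip
\noindent{\bf Case 2: all loads are less than $1 + \kappa$.}
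Now $x$ is a local maximum of $\Psi_G$ on $[0,\infty)^V$.
Since $g'(u) \to \infty$ as $u \to 0$, every $x_w$ is positive.
Hence all partial derivatives vanish at $x$, that is,
\begin{equation}\label{stationary}
g'(x_w) = \frac{1}{\Delta}\sum_{z \in N(w)} \psi'(y_z) \qquad \text{for all } w \in V.
\end{equation}
The right side lies between $0$ and $2L\kappa = 2C$.
Thus $C/M \leq x_w \leq C$, and in particular $x \in [1/M, M]^V$.
Let $v$ and $x'$ be given by Lemma~\ref{transfer}, and let $y'$ be the loads of $x'$.
By part (iii) of that lemma,
\begin{equation}\label{loads}
\sum_z (y'_z - y_z)^2 \leq \tau\Delta.
\end{equation}

We first show that $x'$ is almost as good as $x$.
The derivative $\psi'$ is $2L$-Lipschitz, so by \eqref{loads} and \eqref{stationary},
\[\sum_z \bigl(\psi(y'_z) - \psi(y_z)\bigr) \leq \sum_z \psi'(y_z)(y'_z - y_z) + L\tau\Delta = \sum_w g'(x_w)(x'_w - x_w) + \kappa\Delta.\]
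For $a > 0$ and $b \geq 0$ we have $g(a) + g'(a)(b-a) - g(b) = \kappa\int_a^b \log(u/a)\,du$.
Therefore
\[\Delta\bigl(\Psi_G(x) - \Psi_G(x')\bigr) \leq \kappa\Delta + \kappa\sum_w \int_{x_w}^{x'_w} \log(u/x_w)\,du.\]
By part (i) of Lemma~\ref{transfer}, the integral equals $x_w$ for $w \in N(v)$, and it is at most $(x'_w - x_w)\log(5/\gamma)$ for $w \notin N(v)$.
Using $x(N(v)) \leq 2\Delta$ and part (ii), we conclude that
\begin{equation}\label{cheap}
\Psi_G(x') \geq \Phi(G) - \kappa\bigl(3 + 3\log(5/\gamma)\bigr).
\end{equation}

The vector $x'$ need not be feasible, so let $Z = \{z : y'_z > 1 + 2\kappa\}$.
We have $v \notin Z$, since $y'_v = 0$.
By \eqref{loads}, $|Z| \leq \tau\Delta/\kappa^2$.
Hence, for either weight vector, the vertices of $Z$ contribute at most
\begin{equation}\label{Z}
\frac{|Z|\kappa C}{\Delta} \leq L\tau = \kappa
\end{equation}
to the last term of \eqref{remove}.

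List the vertices of $Z \cup N(v)$ as $z_1, \ldots, z_s$, with those of $Z$ first, and define $G_j$ as in Lemma~\ref{list}.
We claim that $\Phi(G_j) \geq \Phi(G) - (1+\eps)$ for every $j$.
\begin{itemize}
\item Suppose $z_j \in Z$.
Then only vertices of $Z \cup N[z_j]$ are removed, and we use the old weights $x$.
By \eqref{remove}, \eqref{cost} and \eqref{Z}, $\Phi(G_j) \geq \Phi(G) - (1 + 4\kappa)$.
\item Suppose $z_j \notin Z$.
Then all of $Z$ is removed, so $x'$ is feasible on $G_j$.
Also $y'_{z_j} \leq 1 + 2\kappa$, so \eqref{cost} applies to $x'$ and $z_j$.
Every removed vertex outside $Z \cup N[z_j]$ lies in $N(v)$, where $x'$ vanishes.
By \eqref{remove}, \eqref{cost}, \eqref{Z} and \eqref{cheap},
\[\Phi(G_j) \geq \Psi_G(x') - (1 + 4\kappa) \geq \Phi(G) - 1 - \kappa\bigl(7 + 3\log(5/\gamma)\bigr).\]
\end{itemize}
The claim follows from the choice of $\kappa$.
Lemma~\ref{list} and the induction hypothesis now give $\eta(G) \geq \Phi(G)/(1+\eps)$.
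\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
For (a), put $U(\sigma) = R \setminus \sigma$ for each independent set $\sigma$.
Then $\lk(\sigma)[U(\sigma)]$ is the independence complex of an induced subgraph of $G[R]$ with at least $|R| - (\Delta+1)|\sigma|$ vertices.
Since $(1-\eps)(\Delta+1) \leq \Delta$, Theorem~\ref{main} gives
\[|\sigma| + \eta(\lk(\sigma)[U(\sigma)]) \geq |\sigma| + (1-\eps)\frac{|R| - (\Delta+1)|\sigma|}{\Delta} \geq (1-\eps)\frac{|R|}{\Delta}.\]
Now apply Lemma~\ref{restrict}.

For (b), take a maximal family of vertex-disjoint $\gamma$-dense pairs of order $\lceil\delta\Delta\rceil$, and let $R$ be the set of uncovered vertices.
If $|R| \geq (1-\eps)n$, then (a) gives $\depth \ii(G) \geq (1-2\eps)n/\Delta$.
\end{proof}

\begin{example}\label{graph example}
Let $1 \leq t \leq \Delta$, and let $G$ consist of $q$ disjoint copies of $K_{\Delta,t}$.
The independence complex of each copy is a disjoint union of two simplices, so $\ii(G) \simeq S^{q-1}$ and $\eta(G) = n/(\Delta + t)$.
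For $t = 1$ the graph is a forest, so the constant in Theorem~\ref{main} cannot be improved even for graphs of arbitrarily large girth.
For $t = \lceil c\Delta \rceil$ with fixed $c > 0$, the connectivity is at most $n/((1+c)\Delta)$, although $G$ has no dense pair of order $C't$ for a suitable $C' = C'(\gamma)$.
So $\delta$ must tend to $0$ with $\eps$.
\end{example}

\medskip
\section{Proof of Theorem~\ref{hyper}}\label{sec:hyper}
When $k \geq 3$, a sparse random set of vertices contains almost no edges.
This allows us to apply Lemma~\ref{restrict} with complexes that are cones.

\begin{proof}[Proof of Theorem~\ref{hyper}]
Let $V = V(\HH)$ and $d = (1-\eps)(k-1)n/\Delta$.
We may assume $n \geq 1$.
Then $\ii(\HH)$ has a vertex, so its depth is at least $1$.
Hence we may assume $d > 1$, which gives $n/\Delta > 1/k$.

Put $p = \Delta^{-3/4}$, and let $R \subset V$ contain each vertex independently with probability $p$.
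For $u \in V$, let $G_u$ be the graph on $V$ in which $ww'$ is an edge if $u, w, w'$ are distinct and lie in a common edge of $\HH$.
It has at most $k^2\Delta$ edges.
Let $M_u$ be a maximum matching of $G_u[R]$.
Then $\Pr(|M_u| \geq j) \leq (k^2\Delta p^2)^j = (k^2\Delta^{-1/2})^j$ for each $j \geq 1$.
Summing over $j \geq 2$, we see that for large $\Delta$ the random variable
\[X = \sum_{u \in V} \max\{|M_u| - 1, 0\}\]
has expectation at most $2k^4n/\Delta$.
Let $Y$ be the set of vertices that lie in an edge contained in $R$.
Since $k \geq 3$, the expectation of $|Y|$ is at most $p^3\Delta n \leq n/\Delta$.
By Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{few}
X + |Y| \leq 6k^4n/\Delta.
\end{equation}

For $\sigma \subset V$, let $D(\sigma)$ be the set of all $w \notin \sigma$ that lie in an edge $e$ with $e \setminus \{w\} \subset \sigma$.
Each such edge has exactly $k-1$ vertices in $\sigma$, so $|D(\sigma)| \leq \Delta|\sigma|/(k-1)$.
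If $|\sigma| < d$, then $|V \setminus D(\sigma)| \geq \eps n$, and by Chernoff's bound the inequality
\begin{equation}\label{many}
|R \setminus D(\sigma)| \geq \eps pn/2
\end{equation}
fails with probability at most $\exp(-\eps pn/8)$.
Since $d \leq kn/\Delta$, there are at most $(e\Delta/k)^{kn/\Delta}$ sets $\sigma$ with $|\sigma| < d$.
The probability that \eqref{many} fails for one of them is therefore at most
\[\exp\Bigl(-\frac{n}{\Delta}\Bigl(\frac{\eps\Delta^{1/4}}{8} - k\log(e\Delta)\Bigr)\Bigr),\]
which is less than $1/2$ for large $\Delta$.
Fix $R$ so that \eqref{few} holds and \eqref{many} holds for all these sets.

For $\sigma \in \ii(\HH)$, define
\[U(\sigma) = R \setminus \Bigl(\sigma \cup \bigcup_{u \in \sigma} V(M_u)\Bigr).\]
These sets shrink as $\sigma$ grows.
By Lemma~\ref{restrict}, it is enough to show that $\lk(\sigma)[U(\sigma)]$ is a cone whenever $|\sigma| < d$.

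We have $|R \setminus U(\sigma)| \leq 3|\sigma| + 2X$.
By \eqref{few} and \eqref{many},
\[|U(\sigma) \setminus (D(\sigma) \cup Y)| \geq \frac{n}{\Delta}\Bigl(\frac{\eps\Delta^{1/4}}{2} - 3k - 12k^4\Bigr) > 0.\]
Let $w$ be a vertex of this set, and suppose that $w$ lies in an edge $e \subset \sigma \cup U(\sigma)$.
Since $w \notin Y$, the edge $e$ is not contained in $R$, so it contains a vertex $u \in \sigma$.
Since $w \notin D(\sigma)$, it contains a vertex $w' \in U(\sigma)$ other than $w$.
Then $ww'$ is an edge of $G_u[R]$ disjoint from $V(M_u)$, contrary to the maximality of $M_u$.
So no such edge exists, and $\lk(\sigma)[U(\sigma)]$ is a cone with apex $w$.
\end{proof}

The following example adapts the construction that Kim and Kim used for general position complexes \cite[Section 5.1]{KK21}.

\begin{example}\label{hyper example}
Let $k \geq 3$, and let $P$ be the grid $\{1, \ldots, k-1\}^{\Delta}$.
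For each axis-parallel line $\ell$ of $P$, add a new vertex $b_\ell$ and the edge $\ell \cup \{b_\ell\}$.
The resulting hypergraph $\HH$ is $k$-uniform and has maximum degree $\Delta$.
It has $q = \Delta|P|/(k-1)$ edges and $n = |P| + q$ vertices.

The maximal faces of $\nc(\HH)$ are the complements of the edges.
They have no common vertex, but any $q-1$ of them have one.
By the nerve theorem, $\nc(\HH) \simeq S^{q-2}$.
By Alexander duality, $\ii(\HH)$ has homology only in dimension $|P| - 1$.
Therefore
\[\eta(\ii(\HH)) = |P| = \frac{(k-1)n}{\Delta + k - 1} \qquad\text{and}\qquad L(\nc(\HH)) \geq n - \frac{(k-1)n}{\Delta + k - 1} - 1.\]
Thus Theorem~\ref{hyper} and the hypergraph case of Corollary~\ref{leray} are asymptotically tight.
\end{example}

\medskip
\section{Concluding remarks}\label{sec:remarks}
\subsection{Independent bases of matroids}
Aharoni and Berger \cite{AB06} proved the following extension of the topological Hall theorem, with the homotopy version of $\eta$.
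Let $\mathcal{M}$ be a matroid and $K$ a complex on the same set $V$.
If $\eta(K[S]) \geq \rank(V) - \rank(V \setminus S)$ for every $S \subset V$, then some base of $\mathcal{M}$ is a face of $K$.

\begin{corollary}\label{matroid}
Let $G$ be as in Theorem~\ref{main}, and let $\mathcal{M}$ be a matroid on $V(G)$ with at least $\Delta/(1-\eps)$ pairwise disjoint bases.
Then some base of $\mathcal{M}$ is an independent set of $G$.
\end{corollary}
\begin{proof}
Every base has at least $\rank(V) - \rank(V \setminus S)$ elements in $S$.
So Theorem~\ref{main} gives $\eta(G[S]) \geq (1-\eps)|S|/\Delta \geq \rank(V) - \rank(V \setminus S)$.
\end{proof}

The bound \eqref{half} requires $2\Delta$ disjoint bases.
For partition matroids, Loh and Sudakov \cite{LS07} showed by the semi-random method that $(1+o(1))\Delta$ suffice when every vertex has $o(\Delta)$ neighbors in each part.
In Corollary~\ref{matroid} the matroid is arbitrary, and the hypothesis concerns the graph alone.

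\subsection{Rainbow covers}
A {\em cover} of $\HH$ is a set that meets every edge.
Given a list of covers, a cover is {\em rainbow} if its vertices can be chosen from distinct members of the list.
As in \cite[Section 5.2]{KK21}, the topological colorful Helly theorem of Kalai and Meshulam \cite{KM05} shows that any $L(\nc(\HH)) + 1$ covers have a rainbow cover.
So for $\HH$ as in Corollary~\ref{leray}, every list of at least $n - (1-\eps)(k-1)n/\Delta$ covers has a rainbow cover.

\subsection{Other excluded configurations}
Aharoni, Berger and Jo\'o \cite{ABJ26} suggest that Haxell's theorem can be improved for graphs without small {\em induced} complete bipartite subgraphs.
The conclusion of Theorem~\ref{main} does not extend that far.

\begin{example}
Replace each vertex of the cycle $C_7$ by a clique of size $a$, and join the cliques of adjacent vertices completely.
The resulting graph $G$ has no induced $4$-cycle, and $n = 7a$ and $\Delta = 3a - 1$.
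The complex $\ii(G)$ retracts onto $\ii(C_7)$, which is homotopy equivalent to a circle \cite{Koz99}.
Hence $\eta(G) \leq 2 = \frac{6}{7} \cdot \frac{n}{\Delta+1}$.
\end{example}

Our proof needs a positive proportion of each large atom to lie outside $N(v)$.
For this reason it does not decide whether almost complete bipartite subgraphs can be replaced by complete ones.

\begin{question}
Does Theorem~\ref{main} hold with $\gamma = 0$?
That is, does every graph of maximum degree at most $\Delta$ with no $K_{t,t}$, where $t = o(\Delta)$, satisfy $\eta(\ii(G)) \geq (1-o(1))n/\Delta$?
\end{question}

\end{document}
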